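\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\GSp}{GSp}
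\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large Tate-Shafarevich groups in small dimension]{Arbitrarily large $n$-torsion in Tate-Shafarevich groups in small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for any $n \geq 3$, any number field $K$, and any $g \geq c(\log n \log\log n)^3$, there exist absolutely simple principally polarized abelian varieties over $K$ of dimension $g$ whose Tate-Shafarevich groups contain $(\Z/n\Z)^r$, with $r$ arbitrarily large. Here $c$ is an absolute constant. For a prime $p$, the examples of Flynn and Shnidman have dimension $p-1$. For the proof, we attach to a sum of unit fractions a family of curves of small genus, whose Jacobians have a rational point of order equal to the numerator of the sum.
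\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A torsor under an abelian variety $A$ over a number field $K$ may have points over every completion of $K$ and yet none over $K$. Such torsors are the non-zero elements of the Tate-Shafarevich group $\Sha(A)$. Every finite abelian group is expected to embed in $\Sha(E)$ for some elliptic curve $E/\Q$ \cite{delaunay}, but it is not even known that infinitely many primes occur as orders of elements of these groups; see \cite[\S 1]{biswascreutz}. It is therefore natural to let the dimension of $A$ grow with the order of the torsors, and to ask how slowly it can be allowed to grow.

Flynn and Shnidman \cite{flynnshnidman} proved that, for each prime $p$, the group $\Sha(A)[p]$ is unbounded as $A$ runs over absolutely simple abelian varieties over $\Q$. For $p \geq 7$, their examples have dimension $p-1$. We show that any dimension above $(\log p)^{3+o(1)}$ will do, and that $p$ may be replaced by any integer and $\Q$ by any number field.

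\subsection{Results}
Our first theorem produces large Tate-Shafarevich groups from a sum of unit fractions.

\begin{theorem}\label{thm:fractions}
There is an absolute constant $c_0$ with the following property. Let $\alpha_1, \ldots, \alpha_k$ be odd integers, not necessarily distinct, in an interval $[b,4b]$, where $2 \leq k \leq b$. Put
\[T = \lcm(\alpha_1, \ldots, \alpha_k)\Bigl(\frac{1}{\alpha_1} + \cdots + \frac{1}{\alpha_k}\Bigr),\]
and let $n \geq 2$ be an integer with $4n^2 \mid T$. Then for every $g \geq c_0b^3$, every number field $K$, and every $r \geq 1$, there exist
\begin{enumerate}
\item a curve $C/\Q$ of genus $g$, whose Jacobian $J$ has a rational point of order $T$, geometric endomorphism ring $\Z$, and Mumford-Tate group $\GSp_{2g}$;
\item a principally polarized abelian variety $A/K$, isogenous to a quadratic twist of $J_K$, such that $\Sha(A)$ contains $(\Z/n\Z)^r$.
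\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:idea}
The torsion point is easy to see. The curve $C$ is the normalization of a curve in $\PP^1 \times \PP^1$ which meets the lines $x = i$ and $y = j$, for $1 \leq i,j \leq k$, only at the points $(i,j)$. On each branch through $(i,j)$, the functions $x-i$ and $y-j$ vanish to orders in the ratio $\alpha_i : \alpha_j$. Put $w_i = \lcm(\alpha_1, \ldots, \alpha_k)/\alpha_i$. Then the zeros of the numerator and the denominator of
\begin{equation}\label{eq:u}
u = \prod_{i=1}^k (x-i)^{w_i} \Big/ \prod_{j=1}^k (y-j)^{w_j}
\end{equation}
cancel on $C$, and what remains at infinity is divisible by $\sum w_i = T$.
\end{remark}

The number $T$ can be almost exponentially large in $b$, and Proposition \ref{prop:fractions} shows that it can be made divisible by any given integer of about that size. This leads to our main result.

\begin{theorem}\label{thm:main}
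There is an absolute constant $c$ with the following property. Let $n \geq 3$ and
\[g \geq c\,(\log n \log\log n)^3\]
be integers, and let $K$ be a number field. Then for every $r \geq 1$ there is a principally polarized abelian variety $A/K$ of dimension $g$, with $\End(A_{\bar K}) = \Z$ and Mumford-Tate group $\GSp_{2g}$, such that $\Sha(A)$ contains $(\Z/n\Z)^r$.
\end{theorem}

The bound on $g$ depends neither on $r$ nor on $K$. If we fix the dimension first, we obtain the following statement, which should be compared with the case $p = g+1$ proved in \cite{flynnshnidman}.

\begin{corollary}\label{cor:fixedg}
There is an absolute constant $c' > 0$ such that, for every sufficiently large $g$ and every prime $p \leq \exp(c'g^{1/3}/\log g)$, the group $\Sha(A)[p]$ is unbounded as $A$ runs over absolutely simple principally polarized abelian varieties of dimension $g$ over $\Q$.
\end{corollary}

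The optimal statement would allow $g = 1$, or at least a dimension independent of $n$, and we do not prove this. If the torsion of abelian varieties over $\Q$ is bounded in terms of the dimension, as is conjectured, then it cannot be reached using rational torsion points. Flynn and Shnidman also ask for examples with Mumford-Tate group $\GSp_{2g}$ and with $A[p]$ irreducible. Ours satisfy the first condition, but not the second.

\subsection{Previous work}
For elliptic curves over $\Q$, the group $\Sha(E)[p]$ is known to be unbounded when $p \in \{2,3,5,7,13\}$ \cite{bolling, cassels, fisher, matsuno}. Kloosterman \cite{kloosterman} treated all $p$ using Weil restrictions of elliptic curves, which are not absolutely simple. Shnidman and Weiss \cite{shnidmanweiss} found absolutely simple $A/\Q$ with $\Sha(A)[p] \neq 0$ for every $p$, and unboundedness followed in \cite{flynnshnidman}. The varieties in these two papers have large endomorphism rings. For $p = 2$, Flynn \cite{flynn} gave absolutely simple examples in every dimension, and Kim and Yu \cite{kimyu} have recently proved unboundedness in many quadratic twist families over number fields. Over global function fields of odd characteristic, Biswas and Creutz \cite{biswascreutz} obtain every finite abelian group of order prime to the characteristic as a subgroup, already in dimension one. For explicit curves with rational torsion of order quadratic in the genus, and references to earlier constructions, see \cite{suluyersadek}.

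\subsection{Approach}
The arithmetic strategy has a long history. As in \cite{cassels}, suitable primes of bad reduction make the Selmer group of an isogeny large. As in \cite{kloosterman}, a sieve limits the number of other bad primes. As in \cite{shnidmanweiss}, a quadratic twist of small rank turns Selmer classes into elements of $\Sha$. We find the twist by adapting the method of Mazur and Rubin \cite{mazurrubin} to a Jacobian with a rational point of order $2$. Like those of \cite{flynnshnidman}, our torsors come from $\mu_m$-covers of a Jacobian.

The main work is geometric. The conditions in Remark \ref{rem:idea} define a linear system on a blow-up of $\PP^1 \times \PP^1$; similar blow-ups of configurations of lines are used for other purposes in \cite{alexeevliu}. When $k$ is about $b$, its members have genus about $b^4$. We then impose additional multiple points in general position, almost as many as the self-intersection allows. This keeps the torsion point and lowers the genus to about $b^3$. An estimate for Seshadri constants, due to K\"uchle \cite{kuchle} and based on \cite{einlazarsfeld, xu}, shows that the resulting system is still ample enough for Lefschetz theory.

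\subsection{Outline of proof}
In Section \ref{sec:fractions}, we find the unit fractions. In Section \ref{sec:surface}, we construct the surface and the linear system. In Section \ref{sec:jacobians}, we study the monodromy of the resulting family of curves, and the $\mu_m$-covers of their Jacobians. Section \ref{sec:twists} is independent of the earlier ones and provides the twists of bounded rank. The theorems are proved in Section \ref{sec:proofs}.

\section{Sums of unit fractions}\label{sec:fractions}

We need a sum of unit fractions with small denominators whose numerator is divisible by a given integer. Questions of this kind were studied by Croot \cite{croot}. Since we allow repeated denominators, it is enough to use partial fractions twice.

\begin{lemma}\label{lem:partial}
Let $m_1, \ldots, m_s$ be pairwise coprime positive integers with product $Q$, and let $a$ be an integer. The numbers $Q\sum a_i/m_i$, with $a_i \in \Z$ and $a \leq a_i < a + 2m_i$, include $Q$ consecutive integers.
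\end{lemma}

\begin{proof}
Put $\beta = \sum a/m_i$, and let $t$ be any of the $Q$ integers with $\beta + s \leq t/Q < \beta + s + 1$. By the Chinese remainder theorem, there are integers $a \leq a_i < a + m_i$ such that $e = t/Q - \sum a_i/m_i$ is an integer. Then $0 < e \leq s$. Now add $m_i$ to $a_i$ for $e$ values of $i$.
\end{proof}

\begin{proposition}\label{prop:fractions}
For every $N \geq 3$, there exist $b, k, \alpha_1, \ldots, \alpha_k$ as in Theorem $\ref{thm:fractions}$, with $N \mid T$ and $b = O(\log N \log\log N)$.
\end{proposition}

\begin{proof}
After multiplying $N$ by an absolute constant, we may assume that it is large. Put $z = 2\log N$ and $y = 2 \log z$. Let $q$ run over the primes in $(z,2z]$ and $s$ over the primes in $(y,2y]$. These are disjoint sets of odd primes. By the prime number theorem, $Q = \prod q \geq N$ and $R = \prod s \geq 4z$.

By Lemma \ref{lem:partial}, there is an integer $a$ such that every integer in $[a, a+4z)$ has the form $R\sum_s b_s/s$ with $1 \leq b_s \leq 2s$. By the same lemma, there are integers $a_q \in [a, a + 4z)$ such that $N$ divides $Q \sum_q a_q/q$. Write $a_q = R\sum_s b_{q,s}/s$ with $1 \leq b_{q,s} \leq 2s$, and let $\alpha_1, \ldots, \alpha_k$ be the list in which $qs$ appears $b_{q,s}$ times. Its least common multiple is $QR$, so $T = Q\sum_q a_q/q$ is divisible by $N$. All $\alpha_i$ lie in $[b,4b]$, where $b = yz$. Finally,
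\[k \ll \frac{z}{\log z}\cdot\frac{y}{\log y}\cdot y \ll \frac{b}{\log y},\]
so that $2 \leq k \leq b$ for large $N$.
\end{proof}

\section{Curves through a grid}\label{sec:surface}

In this section and the next, $\alpha_i, k, b, T, n$ and $g$ are as in Theorem \ref{thm:fractions}. Let $h$ be the largest integer with $1000h^3 \leq g$. By taking $c_0$ large, we may assume that $h/b$, and hence $h$, exceeds any given absolute constant. In particular $g \leq 2000h^3$ and $k \leq h$. Put
\[d = h^2, \qquad \rho = \sum_i 1/\alpha_i, \qquad e_{ij} = \gcd(\alpha_i,\alpha_j).\]
Note that $\rho \leq 1$ and $\alpha_i\rho \geq k/4$. All our constructions are defined over $\Q$, but statements about arbitrary curves and points are meant over $\CC$. We use the same letter for a divisor and its pullback to a blow-up.

\subsection{The surface}
For $1 \leq i,j \leq k$, blow up the point $(i,j)$ of $\PP^1 \times \PP^1$. Continue to blow up nodes of the total transform of the lines $x = i$ and $y = j$, following the Euclidean algorithm, until an exceptional curve $E_{ij}$ appears with
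\[\ord_{E_{ij}}(x-i) = \alpha_i/e_{ij}, \qquad \ord_{E_{ij}}(y-j) = \alpha_j/e_{ij}.\]
Let $\pi \colon S_1 \to \PP^1 \times \PP^1$ be the resulting surface, and let $X_i$ and $Y_j$ be the strict transforms of the lines. The exceptional curves over $(i,j)$ form a chain from $X_i$ to $Y_j$, and $E_{ij}^2 = -1$. Let $Z$ be the sum of the $X_i$, the $Y_j$ and all the exceptional curves, and put $D = Z - \sum E_{ij}$. Each connected component of $D$ contains exactly one of the curves $X_i, Y_j$. Let $H = H_x + H_y$, where $H_x$ and $H_y$ are the lines $x = \infty$ and $y = \infty$. Since only nodes were blown up,
\begin{equation}\label{eq:canonical}
K_{S_1} + Z \sim (k-2)H.
\end{equation}

Define $\Q$-divisors
\begin{align*}
\eps_{ij} &= \sum_{\pi(E) = (i,j)} \min\Bigl(\frac{\ord_E(x-i)}{\alpha_i}, \frac{\ord_E(y-j)}{\alpha_j}\Bigr)E,\\
\Theta &= \sum_i \pi^*\{x = i\} + \sum_j \pi^*\{y = j\} - \sum_{i,j}(\alpha_i + \alpha_j)\eps_{ij}.
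\end{align*}
Suppose that $\alpha_ic$ and $\alpha_jc$ are positive integers, and consider the curve
\begin{equation}\label{eq:binomial}
(x-i)^{\alpha_jc} + (y-j)^{\alpha_ic} = 0.
\end{equation}
It has $ce_{ij}$ branches at $(i,j)$, of the form $(x-i)^{\alpha_j/e_{ij}} = \zeta(y-j)^{\alpha_i/e_{ij}}$. Near $\pi^{-1}(i,j)$, its total transform is $\alpha_i\alpha_jc\,\eps_{ij}$ plus the strict transforms of these branches, each of which crosses $E_{ij}$ transversally at one point outside $D$.

\begin{lemma}\label{lem:numbers}
Let $E$ be any exceptional curve contained in $D$.
\begin{enumerate}
\item We have $\eps_{ij}\cdot E = 0$, and
\[\eps_{ij}\cdot E_{ij} = -\frac{e_{ij}}{\alpha_i\alpha_j}, \quad \eps_{ij}^2 = -\frac{1}{\alpha_i\alpha_j}, \quad \eps_{ij}\cdot X_i = \frac1{\alpha_j}, \quad \eps_{ij}\cdot Y_j = \frac1{\alpha_i}.\]
\item The divisor $\Theta$ is effective and supported on $D$. We have $\Theta \cdot E = 0$, $\Theta\cdot E_{ij} \leq 2$, and $\Theta\cdot X_i = \Theta \cdot Y_i = -\alpha_i\rho$.
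\item If $\Gamma \not\subset Z$ is an irreducible curve, then $\Theta\cdot\Gamma \leq kH\cdot\Gamma$ and $\sum_{i,j}\eps_{ij}\cdot\Gamma \leq \frac{\rho}{2}H\cdot\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c = 1$ in \eqref{eq:binomial}. The total transform has degree $0$ on each exceptional curve, and its local intersection numbers with $X_i$ and $Y_j$ are $\alpha_i$ and $\alpha_j$. This gives (1), since the coefficient of $E_{ij}$ in $\eps_{ij}$ is $1/e_{ij}$. The divisor $\pi^*\{x = i\} - \alpha_i\sum_j\eps_{ij}$ is effective and supported on $D$, and likewise for $y$. Together with (1), this gives (2). It also gives $\sum_j\eps_{ij}\cdot\Gamma \leq H_x\cdot\Gamma/\alpha_i$. Summing over $i$, and averaging with the same bound for $y$, we obtain the second inequality of (3). The first is clear from the definition of $\Theta$.
\end{proof}

\subsection{The line bundle}
Put $\gamma_{ij} = d/(\rho\alpha_i\alpha_j)$. Then $\gamma_{ij} \geq h^2/16b^2 \geq 100$, and the $i$-th row and the $i$-th column of this matrix both have sum $d/\alpha_i$.

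\begin{lemma}\label{lem:rounding}
There is a matrix $(c_{ij})$ with the same row and column sums as $(\gamma_{ij})$, such that $|c_{ij} - \gamma_{ij}| < 1$ and both $\alpha_ic_{ij}$ and $\alpha_jc_{ij}$ are integers.
\end{lemma}

\begin{proof}
Subtract from each $\gamma_{ii}$ the fractional part of $d/\alpha_i$, so that all row and column sums become integers. It is well known that the entries of such a matrix can be rounded up or down without changing these sums. Indeed, the non-integral entries, if there are any, contain a cycle which alternates between rows and columns, and we can add and subtract a constant along it until one more entry is an integer. After rounding, add the fractional parts back.
\end{proof}

We now define
\[L_1 = dH - \sum_{i,j}\alpha_i\alpha_jc_{ij}\,\eps_{ij}.\]
This divisor has integer coefficients, by the discussion of \eqref{eq:binomial}.

\begin{lemma}\label{lem:L1}
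The divisor $L_1$ is nef and big, and has the following properties.
\begin{enumerate}
\item $\OO(L_1)$ is trivial on a Zariski neighborhood of each connected component of $D$.
\item $L_1\cdot E_{ij} \geq 99$, and $L_1\cdot\Gamma \geq \frac d3H\cdot\Gamma$ for each irreducible curve $\Gamma \not\subset Z$.
\item $d^2/2 \leq L_1^2 \leq 2d^2$, and the arithmetic genus $g_1$ of $L_1$ satisfies $|g_1 - L_1^2/2| \leq h^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $i$, and multiply together the polynomials \eqref{eq:binomial} for $j = 1, \ldots, k$, with $c = c_{ij}$. The product is monic in $y$, of degree $\alpha_i\sum_jc_{ij} = d$, and its zero locus meets the line $x = i$ only at the points $(i,j)$. Over a neighborhood of $x = i$, the strict transform of this locus is therefore linearly equivalent to $L_1$. It misses the connected component of $D$ containing $X_i$. The argument for $Y_j$ is the same.

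(2) We have $L_1\cdot E_{ij} = c_{ij}e_{ij} \geq 99$. Since $c_{ij} \leq 1.1\gamma_{ij}$, we have $\alpha_i\alpha_jc_{ij} \leq 1.1d/\rho$, and Lemma \ref{lem:numbers}(3) gives $L_1\cdot\Gamma \geq 0.45\,dH\cdot\Gamma$. With (1), this shows that $L_1$ is nef.

(3) We have $L_1^2 = 2d^2 - \sum\alpha_i\alpha_jc_{ij}^2$ and $\sum\alpha_i\alpha_j\gamma_{ij}^2 = d^2$, which gives the bounds on $L_1^2$. By \eqref{eq:canonical}, $K_{S_1}\cdot L_1 = 2(k-2)d - \sum L_1\cdot E_{ij}$. As $L_1$ is nef, the last sum lies between $0$ and $L_1\cdot kH_x = kd$. Hence $|g_1 - L_1^2/2| \leq kd \leq h^3$.
\end{proof}

\subsection{Lowering the genus}
We will impose $d$ further multiple points. Put $\nu = (L_1^2/d)^{1/2}$, so that $h/\sqrt2 \leq \nu \leq 2h$.

\begin{lemma}\label{lem:multiplicities}
There are integers $\lambda_1, \ldots, \lambda_d$ with $10 \leq \lambda_s \leq \nu - 400$ and $\sum_s\binom{\lambda_s}{2} = g_1 - g$.
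\end{lemma}

\begin{proof}
By Lemma \ref{lem:L1}(3) and the choice of $h$,
\[h^2/4 \leq \nu^2 - 4002h \leq 2(g_1 - g)/d \leq \nu^2 - 1998h \leq (\nu - 499)^2.\]
Let $\lambda$ be the positive integer with $d\binom\lambda2 \leq g_1 - g < d\binom{\lambda+1}2$. Then $h/2 - 1 \leq \lambda \leq \nu - 498$. Write $g_1 - g = d\binom\lambda2 + a\lambda + a'$, with $0 \leq a < d$ and $0 \leq a' < \lambda$. If we take $a$ of the $\lambda_s$ equal to $\lambda + 1$ and the rest equal to $\lambda$, the sum falls short by $a'$. One of these two values, say $\lambda'$, occurs at least $d/2 \geq 2a'$ times. Replace $a'$ pairs $(\lambda',\lambda')$ by $(\lambda'-1,\lambda'+1)$. Each replacement increases the sum by $1$.
\end{proof}

The next lemma follows K\"uchle \cite{kuchle}. We use the following inequality. If an irreducible curve $\Gamma$ on a smooth complex projective surface has multiplicities $m_1, \ldots, m_d$, not all zero, at $d$ very general points, then
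\begin{equation}\label{eq:xu}
\Gamma^2 \geq \sum_s m_s^2 - \min\{m_s : m_s > 0\}.
\end{equation}
This is the one-point inequality of \cite{einlazarsfeld}, applied on the blow-up at the other $d-1$ points; see also \cite{kuchle, xu}.

\begin{lemma}\label{lem:seshadri}
There are distinct points $P_1, \ldots, P_d \in \A^2(\Q)$, not on the $2k$ lines, such that every irreducible curve $\Gamma \not\subset Z$ on $S_1$ satisfies
\[(\nu - 2)\sum_s\mult_{P_s}\Gamma \leq (L_1 + H)\cdot\Gamma.\]
\end{lemma}

\begin{proof}
Subtracting from $H$ a suitable small effective exceptional $\Q$-divisor gives an ample $\Q$-divisor $H'$. Put $\Lambda = L_1 + H'$ and $\sigma = \lceil\nu - 2\rceil$. Then $\Lambda$ is ample, and $\Lambda^2 > d\nu^2 \geq (d+2)\sigma^2$.

Suppose first that the $P_s$ are very general complex points. Let $\Gamma$ be an irreducible curve, with total multiplicity $e$ at these points. We claim that $\Lambda\cdot\Gamma > \sigma e$. This is clear if $e = 0$. If $e = 1$, then $\Gamma \not\subset Z$, so $\Lambda\cdot\Gamma \geq d/3 > \sigma$. If $e \geq 2$, let $j \leq \min(e,d)$ be the number of the $P_s$ which lie on $\Gamma$. We have $(e-1)(d+2) \geq e\min(e,d)$, so \eqref{eq:xu} and the Cauchy-Schwarz inequality give
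\[\Gamma^2 \geq (e^2 - e)/j \geq e^2/(d+2).\]
The claim now follows from the Hodge index theorem.

By Nakai's criterion, $\Lambda$ minus $\sigma$ times the exceptional divisor is ample on the blow-up at the $P_s$. Ampleness is a Zariski open condition in families, so this also holds for some choice of rational points. Finally, $\Lambda\cdot\Gamma \leq (L_1 + H)\cdot\Gamma$ for $\Gamma \not\subset Z$.
\end{proof}

Let $S$ be the blow-up of $S_1$ at $P_1, \ldots, P_d$, with exceptional curves $G_1, \ldots, G_d$, and put
\[L = L_1 - \sum_s\lambda_sG_s.\]
By Lemma \ref{lem:multiplicities}, the arithmetic genus of $L$ is $g$.

\subsection{Sections}
Put $U = S \setminus D$ and $U_0 = S \setminus (Z \cup \bigcup G_s)$. Let $\Delta = D + 4\Theta$. Its integral part $\lfloor\Delta\rfloor$ is an effective divisor with support $D$.

\begin{proposition}\label{prop:sections}
The line bundle $\OO(L)$ has a section $f_0$, defined over $\Q$, which vanishes nowhere on $D$. Moreover, let $\Xi$ be a set of at most two points of $U$, or of at most $3k$ points of $U_0$. Then sections of $\OO(L - \lfloor\Delta\rfloor)$ can have arbitrarily prescribed $2$-jets at the points of $\Xi$.
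\end{proposition}

\begin{proof}
By \eqref{eq:canonical}, the class of $N = L - K_S - \Delta$ is
\[L_1 - (k-2)H + \sum E_{ij} - 4\Theta - \sum(\lambda_s + 1)G_s.\]
Let $S'$ be the blow-up of $S$ at $\Xi$, with exceptional divisor $F$. We claim that $N' = N - 4F - L_1/h$ is nef on $S'$. It is positive on the components of $F$. For the strict transform $\Gamma'$ of an irreducible curve $\Gamma \subset S$, we use Lemmas \ref{lem:numbers} and \ref{lem:L1}.
\begin{itemize}
\item If $\Gamma$ is an exceptional curve in $D$, then $N'\cdot\Gamma' = \sum E_{ij}\cdot\Gamma \geq 0$.
\item If $\Gamma$ is $X_i$ or $Y_i$, then $N'\cdot\Gamma' \geq -(k-2) + 4\alpha_i\rho > 0$.
\item If $\Gamma = E_{ij}$, then $N'\cdot\Gamma' \geq 99(1 - 1/h) - 1 - 8 - 8 > 0$.
\item If $\Gamma = G_s$, then $N'\cdot\Gamma' \geq \lambda_s + 1 - 8 > 0$.
\end{itemize}
Any other $\Gamma$ is the strict transform of a curve in $\PP^1\times\PP^1$. Its multiplicities are at most $H\cdot\Gamma$, so $F\cdot\Gamma' \leq 3kH\cdot\Gamma$. By Lemmas \ref{lem:multiplicities} and \ref{lem:seshadri},
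\[\sum(\lambda_s+1)G_s\cdot\Gamma \leq \frac{\nu - 399}{\nu - 2}(L_1 + H)\cdot\Gamma \leq \Bigl(1 - \frac{100}h\Bigr)L_1\cdot\Gamma + H\cdot\Gamma.\]
Therefore
\[N'\cdot\Gamma' \geq \frac{99}hL_1\cdot\Gamma - 17kH\cdot\Gamma \geq (33h - 17k)H\cdot\Gamma > 0,\]
which proves the claim.

It follows that $N - 4F = N' + L_1/h$ is nef and big, and its fractional part has simple normal crossing support. The Kawamata-Viehweg theorem \cite[Thm.\ 9.1.18]{lazarsfeld} says that $K_{S'} + \lceil N - 4F\rceil$ then has no higher cohomology. That is,
\[H^1\bigl(S', \OO(L - \lfloor\Delta\rfloor - 3F)\bigr) = 0.\]
This gives the statement about jets. Taking $\Xi$ empty, we see that every section of $\OO(L)$ on the subscheme $\lfloor\Delta\rfloor$ extends to $S$. By Lemma \ref{lem:L1}(1), there is a nowhere vanishing section on $\lfloor\Delta\rfloor$, defined over $\Q$, and we let $f_0$ be an extension of it.
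\end{proof}

\section{The Jacobians and their $\mu_m$-covers}\label{sec:jacobians}

\subsection{A family of curves}
Consider the affine space
\[\cP = f_0 + H^0\bigl(S, \OO(L - \lfloor\Delta\rfloor)\bigr)\]
over $\Q$. For $f \in \cP$, the zero locus $C_f$ is a projective curve contained in $U$. By Proposition \ref{prop:sections}, $L$ is base point free and big, so every $C_f$ is connected. By Bertini's theorem, $C_f$ is smooth for $f$ in a dense open subset of $\cP$. Let $\cV$ be the set of all $f$ with $C_f$ smooth. For $f \in \cV$, the curve $C_f$ has genus $g$, and we write $J_f$ for its Jacobian.

The function $u$ of \eqref{eq:u} has order $(\alpha_iw_i - \alpha_jw_j)/e_{ij} = 0$ along $E_{ij}$, so its divisor on $U$ is $T(H_y - H_x)$. Hence the class $\xi_f \in J_f$ of $(H_y - H_x)|_{C_f}$ is killed by $T$. It is defined over any field of definition of $f$. Recall that $T$ is even.

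\begin{proposition}\label{prop:monodromy}
Let $f \in \cV(\CC)$.
\begin{enumerate}
\item The point $\xi_f$ has order exactly $T$.
\item The monodromy group of the family over $\cV(\CC)$ is Zariski dense in $\Sp(H_1(C_f,\Q))$.
\item Let $P = (T/2)\xi_f$, and let $\langle\ ,\ \rangle$ be the Weil pairing on $J_f[2]$. There is a $\delta \in J_f[2]$ whose orbit under monodromy spans $P^\perp$, such that the transvection $x \mapsto x + \langle x,\delta\rangle\delta$ is induced by monodromy.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with complex points. By Proposition \ref{prop:sections}, the total space $\cC \subset \cP\times U$ of the family is a bundle of affine spaces over $U$. So is the variety of pairs consisting of an $f$ and a singular point of $C_f$, which is therefore irreducible of dimension $\dim\cP - 1$. Having singularities at two given points imposes $6$ conditions on $f$, and having a singularity other than a node at a given point imposes $4$. So after removing from $\cP$ a closed subset of codimension at least $2$, we obtain an open set $\cP^\circ \supset \cV$ over which the singular fibers have a single node and are parameterized by an irreducible hypersurface. Each node is smoothed to first order, again by Proposition \ref{prop:sections}.

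The space $\cP^\circ$ is $2$-connected. By Picard-Lefschetz theory \cite[Ch.\ 3]{voisin}, the monodromy group is generated by the transvections in the vanishing cycles, and these cycles form a single orbit up to sign.

Let $\phi \colon \cC^\circ \to \cP^\circ$ be the restricted family, which is proper, and let $\FF$ be a field. The first cohomology of a nodal fiber injects into that of a nearby smooth fiber, with image the annihilator of the vanishing cycle. Hence $H^0(\cP^\circ, R^1\phi_*\FF)$ is the subspace of $H^1(C_f,\FF)$ annihilating all vanishing cycles. Since $H^1(\cP^\circ,\FF) = H^2(\cP^\circ,\FF) = 0$, the Leray spectral sequence identifies this subspace with $H^1(\cC^\circ,\FF) = H^1(\cC,\FF) = H^1(U,\FF)$. In summary, restriction gives an isomorphism
\begin{equation}\label{eq:lefschetz}
H^1(U,\FF) \simeq \{\text{classes in $H^1(C_f,\FF)$ which annihilate all vanishing cycles}\}.
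\end{equation}

Let $p$ be a prime dividing $T$. A $p$-th root of $u$ defines an \'etale cover of $U$, which is non-trivial because $\gcd(w_1, \ldots, w_k) = 1$. By \eqref{eq:lefschetz}, it remains non-trivial on $C_f$. Thus $(T/p)\xi_f \neq 0$, which proves (1).

The set $U_0$ is the complement of finitely many points in $(\PP^1\setminus\{1,\ldots,k\})^2$, and $H^1(U,\FF)$ injects into $H^1(U_0,\FF)$. A class on $U_0$ is determined by its values $s_i$ and $t_j$ on small loops around $X_i$ and $Y_j$, and these satisfy $\sum s_i = \sum t_j = 0$. If the class extends to $U$, then it vanishes on a small loop around $E_{ij}$, so
\[(\alpha_i/e_{ij})s_i + (\alpha_j/e_{ij})t_j = 0 \quad\text{for all } i,j.\]
For $\FF = \Q$, this makes $\alpha_is_i$ independent of $i$, and then $\sum s_i = 0$ forces the class to be zero. So the vanishing cycles span $H_1(C_f,\Q)$. In characteristic zero, a group generated by the symplectic transvections in one of its orbits is Zariski dense in the symplectic group if that orbit spans the space \cite[\S 4.4]{deligne:weil}. This proves (2).

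For $\FF = \FF_2$, all the $s_i$ and $t_j$ are equal, because the $\alpha_i$ are odd. So the vanishing cycles span a subspace of codimension at most one in $H_1(C_f,\FF_2) = J_f[2]$. The point $P \neq 0$ is fixed by monodromy, and hence is orthogonal to each of them. This proves (3).
\end{proof}

\subsection{$\mu_m$-descent}
Put $m = 2n$, so that $m^2 \mid T$. Let $F$ be a field of characteristic zero and let $f \in \cV(F)$. Let $\psi \colon B_f \to J_f$ be the isogeny dual to $J_f \to J_f/\langle(T/m)\xi_f\rangle$. Its kernel is $\mu_m$, and we have an exact sequence
\[J_f(F) \stackrel{\partial}{\longrightarrow} F^*/F^{*m} \longrightarrow H^1(F,B_f).\]
With a suitable identification of the kernel with $\mu_m$, the map $\partial$ is evaluation of $u$ \cite[\S 2]{schaefer}. In particular, $\partial(R - R') = u(R)/u(R')$ for points $R, R' \in C_f(F)$ which are not zeros or poles of $u$. Modulo squares, $\partial$ is the composite of the Kummer map $J_f(F) \to H^1(F,J_f[2])$ and the Weil pairing with $P = (T/2)\xi_f$.

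\begin{lemma}\label{lem:local}
For each prime $\ell \nmid m$, there is a non-empty open set $\Omega_\ell \subset \cV(\Q_\ell)$ such that $\partial \colon J_f(\Q_\ell) \to \Q_\ell^*/\Q_\ell^{*m}$ is surjective for all $f \in \Omega_\ell$.
\end{lemma}

\begin{proof}
The group $\Q_\ell^*/\Q_\ell^{*m}$ is generated by $\ell$ and a primitive root $\theta$. For each $i$, take three points of $U_0(\Q_\ell)$ with the same finite $y$-coordinate and with $x - i = \tau, \ell\tau, \theta\tau$, where $\tau$ is small. The ratios of the values of $u$ at these points include $\ell^{w_i}$ and $\theta^{w_i}$, up to $m$-th powers. Since $\gcd(w_1, \ldots, w_k) = 1$, we obtain $3k$ distinct points of $U_0(\Q_\ell)$ at which the ratios of the values of $u$ generate $\Q_\ell^*/\Q_\ell^{*m}$. This is an open condition on the points.

Consider the variety which parameterizes $3k$ distinct points of $U_0$ together with an $f \in \cP$ vanishing at them. By Proposition \ref{prop:sections}, it is a bundle of affine spaces over an open subset of $U_0^{3k}$, so it is smooth and irreducible. Its $\Q_\ell$-points satisfying the condition above form a non-empty open set, which is therefore Zariski dense. So one of them has $f \in \cV$, and $\partial$ is surjective for this $f$. By the implicit function theorem, the same holds for all nearby $f$.
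\end{proof}

The variety $B_f$ need not have a principal polarization. The next lemma is the reason for asking that $m^2$, rather than $m$, divide $T$.

\begin{lemma}\label{lem:polarization}
Let $f \in \cV(\Q)$. There is a principally polarized abelian variety $A_f$ over $\Q$, and an isogeny $B_f \to A_f$ which is injective on $\ker\psi = \mu_m$.
\end{lemma}

\begin{proof}
Write $J_f(\CC) = \CC^g/\Lambda$. The rational point $Q = (T/m^2)\xi_f$ has order $m^2$, so there is a symplectic decomposition $\Lambda = \Z v\oplus\Z v'\oplus\Lambda_0$ with $Q = v/m^2$. The lattice of $B_f$ is $\Z v\oplus\Z mv'\oplus\Lambda_0$, and $\ker\psi$ is generated by $v'$. The point $v/m$ of $B_f$ is rational, since it is the image of $Q$ under the isogeny $J_f \to B_f$ whose composite with $\psi$ is $[m]$. Let $A_f$ be the quotient of $B_f$ by the group generated by this point. Then $\ker\psi$ injects into $A_f$. The lattice of $A_f$ is $\Z(v/m)\oplus\Z mv'\oplus\Lambda_0$, on which the Riemann form of $J_f$ is integral and unimodular. The resulting principal polarization is defined over $\Q$, because its pullback to $B_f$ is.
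\end{proof}

\section{Quadratic twists of bounded rank}\label{sec:twists}

Let $K$ be a number field with absolute Galois group $G_K$. We identify elements $\chi \in K^*/K^{*2}$ with quadratic characters, and write $J^\chi$ for the corresponding twist of an abelian variety $J$. If $x$ is a rational $2$-torsion point, then $\chi\otimes x \in H^1(K,J[2])$ denotes the class of $\gamma \mapsto \chi(\gamma)x$, with $\chi$ valued in $\FF_2$. We use the same notation over completions of $K$.

The groups $\Sel_2(J)$ and $\Sel_2(J^\chi)$ both lie in $H^1(K,J[2])$. Recall that, for a principally polarized abelian variety, the local Kummer images are isotropic for the cup product, and that they equal the unramified classes at odd places of good reduction \cite[Ch.\ I]{milne}.

\begin{proposition}\label{prop:twist}
Let $J/K$ be a principally polarized abelian variety of dimension $g \geq 2$, with a rational point $P$ of order $2$. Suppose that there is a $\delta \in J[2]$ whose $G_K$-orbit spans $P^\perp$, and that some $\tau \in G_K$ acts on $J[2]$ by $x \mapsto x + \langle x,\delta\rangle\delta$. Put
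\[\beta = \dim_{\FF_2}\{a \in K^*/K^{*2} : a\otimes P \in \Sel_2(J)\}.\]
Then for every finite set $\Sigma$ of places, there is a non-trivial $\chi \in K^*/K^{*2}$, which is a square at each place of $\Sigma$, such that $\dim\Sel_2(J^\chi) \leq \beta + O_g(1)$.
\end{proposition}

\begin{proof}
Write $M = J[2]$, $V = P^\perp$ and $W = V/\langle P\rangle$. The Weil pairing is perfect on $W$, which has dimension $w = 2g-2$. Enlarge $\Sigma$ so that it contains the infinite places, the places above $2$, and those of bad reduction. Let $K_1 = K(J[4])$. Let $K_2$ be the ray class field for a modulus supported on $\Sigma$, so large that at each place of $\Sigma$, elements congruent to $1$ are squares. Then $K_2$ contains every quadratic extension of $K$ unramified outside $\Sigma$. Also, any prime outside $\Sigma$ which splits completely in $K_2$ has a generator which is a square at all places of $\Sigma$.

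\emph{Step 1: values of Selmer classes.} Each $c \in \Sel_2(J)$ restricts to a $G_K$-equivariant homomorphism $G_{K_1} \to M$. Let $\mathcal S'$ be the subspace of those $c$ for which the image is contained in $\langle P\rangle$. The group $\mathcal S'$ maps to $H^1(K_1/K, M/\langle P\rangle)$, and the kernel consists of classes $a\otimes P$. So $\dim\mathcal S' \leq \beta + O_g(1)$.

Let $c_1, \ldots, c_e$ be a basis of a complement to $\mathcal S'$ in $\Sel_2(J)$. We claim that $(c_1, \ldots, c_e)$ maps $G_{K_1K_2}$ onto $V^e$. For any $c \in \Sel_2(J)$, the class $c \bmod V$ is a quadratic character unramified outside $\Sigma$, so $c(G_{K_1K_2}) \subset V$. Next, the characters $\gamma \mapsto \langle c_j(\gamma),\delta\rangle$ of $G_{K_1}$ are linearly independent. Indeed, if the submodule $c(G_{K_1})$ is orthogonal to $\delta$, then it is orthogonal to $V$, so $c \in \mathcal S'$. For $\gamma \in G_{K_1}$, the commutator $\tau\gamma\tau^{-1}\gamma^{-1}$ lies in $G_{K_1K_2}$, and $c_j$ takes the value $\langle c_j(\gamma),\delta\rangle\delta$ on it. So the image of $G_{K_1K_2}$ contains $(\FF_2\delta)^e$. As it is stable under $G_K$, the claim follows.

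\emph{Step 2: the twist.} Let $s = \lfloor e/w\rfloor$. If $s = 0$, let $\chi$ be a generator as above of any one prime $\fq$ which splits completely in $K_2$. The two Selmer groups then differ only in the condition at $\fq$, so $\dim\Sel_2(J^\chi) \leq \dim\mathcal S' + w + 4g$, and we are done.

Assume that $s \geq 1$. By Step 1, there are $\gamma_1, \ldots, \gamma_s \in G_{K_1K_2}$ such that
\begin{equation}\label{eq:onto}
\Sel_2(J) \longrightarrow W^s, \qquad c \mapsto (c(\gamma_i) \bmod P)_i,
\end{equation}
is surjective. Its kernel $\mathcal S_0$ has dimension less than $\dim\mathcal S' + w$. Let $K_3$ be the extension of $K_1K_2$ cut out by $\Sel_2(J)$. It is Galois over $K$ and unramified outside $\Sigma$. Using the Cebotarev density theorem, choose in turn distinct primes $\fq_i = (\pi_i) \notin \Sigma$, for $i = 1, \ldots, s$, such that
\begin{itemize}
\item $\gamma_i$ is a Frobenius element at $\fq_i$ in $K_3/K$, and $\pi_i$ is a square at all places of $\Sigma$;
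\item for $j < i$, the element $\pi_j$ is a non-square at $\fq_i$ exactly when $j = i-1$.
\end{itemize}
These conditions are compatible, since every non-trivial subextension of $K(\sqrt{\pi_1}, \ldots, \sqrt{\pi_{i-1}})$ is ramified outside $\Sigma$. By quadratic reciprocity, for all $j \neq i$, the element $\pi_j$ is a non-square at $\fq_i$ exactly when $|i-j| = 1$. Put $\chi = \pi_1\cdots\pi_s$, and $\pi_I = \prod_{i \in I}\pi_i$ for $I \subset \{1, \ldots, s\}$. We have:
\begin{equation}\label{eq:path}
\text{if $\pi_I \in \{1,\chi\}$ in $K_{\fq_i}^*/K_{\fq_i}^{*2}$ for every $i$, then $I = \emptyset$ or $I = \{1, \ldots, s\}$.}
\end{equation}
Indeed, the hypothesis says that each vertex of the path $1, 2, \ldots, s$ has an even number of neighbors on the other side of the partition defined by $I$. Starting from the vertex $1$, we see that all the vertices are on the same side.

\emph{Step 3: the Selmer group of the twist.} The local conditions for $J$ and $J^\chi$ agree away from the $\fq_i$. At $\fq_i$, the Galois action on $J[4]$ is trivial, so $H^1(K_{\fq_i},M) = K_{\fq_i}^*/K_{\fq_i}^{*2}\otimes M$, and the Kummer map for $J^\chi$ sends $x \in M$ to $\chi\otimes x$. The Kummer image has order $\#M$, so it is exactly $\chi\otimes M$.

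Let $c' \in \Sel_2(J^\chi)$, with localization $\chi\otimes x_i$ at $\fq_i$. The character $c' \bmod V$ has the form $a\pi_I$, where $I = \{i : x_i \notin V\}$ and $K(\sqrt a) \subset K_2$. Since $a$ is a square at each $\fq_i$, we may apply \eqref{eq:path}. It shows that, for $c'$ in a subspace of codimension at most one, all the $x_i$ lie in $V$.

Let $c'$ be in this subspace. For every $c \in \Sel_2(J)$, the local invariants of $c\cup c'$ sum to zero, so $\sum_i\langle c(\gamma_i),x_i\rangle = 0$. Since \eqref{eq:onto} is surjective, all the $x_i$ lie in $\langle P\rangle$. Now let $I = \{i : x_i = P\}$. The class $c' - \pi_I\otimes P$ is unramified at each $\fq_i$, with Frobenius value in $\langle P\rangle$, and it satisfies all the other local conditions. So it lies in $\mathcal S_0$. This defines a linear map from our subspace to $\mathcal S_0$, whose kernel has dimension at most one by \eqref{eq:path}. Therefore $\dim\Sel_2(J^\chi) \leq \dim\mathcal S_0 + 2 \leq \beta + O_g(1)$.
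\end{proof}

\section{Proof of Theorems \ref{thm:fractions} and \ref{thm:main}}\label{sec:proofs}

We return to the family of Section \ref{sec:jacobians} and fix a number field $K$. Below, $O(1)$ denotes a quantity bounded in terms of this family and $K$ only.

\subsection{Choosing the curve}
Let $\cG \subset \GSp_{2g}(\Z_2)$ be the image of the \'etale fundamental group of $\cV_K$, acting on the $2$-adic Tate module of the Jacobian.

\begin{lemma}\label{lem:hilbert}
There are a finite set $\Sigma_1$ of primes, and non-empty open sets $\Omega'_\ell \subset \cV(\Q_\ell)$ for $\ell \in \Sigma_1$, with the following property. If $f \in \cV(\Q)$ lies in each $\Omega'_\ell$, then the image of $G_K$ acting on the $2$-adic Tate module of $J_f$ is $\cG$.
\end{lemma}

\begin{proof}
The Frattini subgroup $\Phi$ of the compact $2$-adic Lie group $\cG$ is open \cite[\S 10.6]{serre}, and it suffices that $G_K$ surject onto $\cG/\Phi$. Hilbert's irreducibility theorem over $K$, in which the point may be taken to have rational coordinates \cite[Ch.\ 9]{serre}, gives one such $f_1 \in \cV(\Q)$. Choose finitely many primes of $K$ whose Frobenius elements for $f_1$ represent all conjugacy classes of $\cG/\Phi$. If $f$ is close enough to $f_1$ at these primes, then by Krasner's lemma the image of $G_K$ for $f$ also meets every conjugacy class. It is therefore the whole group.
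\end{proof}

\begin{proposition}\label{prop:choice}
For every $t \geq 1$, there are distinct primes $\ell_1, \ldots, \ell_t$, prime to $m$ and split completely in $K$, and an $f \in \cV(\Q)$, such that
\begin{enumerate}
\item $\partial \colon J_f(\Q_{\ell_i}) \to \Q_{\ell_i}^*/\Q_{\ell_i}^{*m}$ is surjective for each $i$;
\item the image of $G_K$ acting on the $2$-adic Tate module of $J_f$ is $\cG$;
\item $J_f$ has $O(1)$ primes of bad reduction other than the $\ell_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a standard consequence of the fundamental lemma of the sieve \cite[Ch.\ 2]{halberstamrichert}. If $\varphi \in \Z[s]$ has degree $e \geq 1$, then there are infinitely many integers $s$ for which $\varphi(s)$ has $O_e(1)$ prime factors not dividing the leading coefficient. Indeed, sifting by the primes $\ell > e$ which do not divide the leading coefficient is a sieve of dimension at most $e$. So there is an $\eta = \eta(e) > 0$ such that, for large $X$, some $s \in [X,2X]$ makes $\varphi(s)$ free of such primes below $X^\eta$. At most $(e+1)/\eta$ larger primes divide $\varphi(s)$.

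Choose coordinates on the affine space $\cP$. There is a non-constant polynomial $\mathcal D$ with integer coefficients, such that our family extends to a smooth proper curve over the locus $\mathcal D \neq 0$ of affine space over $\Z$. Fix an integer vector $z$ at which the top degree part $\mathcal D_0$ of $\mathcal D$ does not vanish.

Now take any $t$ primes $\ell_i \notin \Sigma_1$ which are prime to $m$ and split completely in $K$, and let $\Sigma_2 = \Sigma_1\cup\{\ell_1, \ldots, \ell_t\}$. By strong approximation, there is an $f' \in \cP(\Q)$, integral outside $\Sigma_2$, which lies in the sets $\Omega_{\ell_i}$ of Lemma \ref{lem:local} and $\Omega'_\ell$ of Lemma \ref{lem:hilbert}. If $q$ is a high enough power of the product of the primes in $\Sigma_2$, then the same holds for $f = f' + sqz$, for every $s \in \Z$. This gives (1) and (2). After clearing denominators, $\mathcal D(f' + sqz)$ is a polynomial in $s$ of degree $\deg\mathcal D$, and each prime dividing its leading coefficient lies in $\Sigma_2$ or divides $\mathcal D_0(z)$. The sieve provides an $s$ for which (3) holds.
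\end{proof}

\subsection{Constructing the torsors}
We will use the following consequence of the theory of elementary divisors. If a finite abelian group contains $(\Z/n\Z)^t$, then $(\Z/n\Z)^{t-e}$ embeds in its quotient by any subgroup with $e$ generators, and in any subgroup whose quotient has $e$ generators.

\begin{proof}[Proof of Theorem $\ref{thm:fractions}$]
Let $t$ be large, and choose $\ell_1, \ldots, \ell_t$ and $f$ as in Proposition \ref{prop:choice}. Put $C = C_f$ and $J = J_f$. By Proposition \ref{prop:monodromy}, $J$ has a rational point of order $T$, and the identity component of the Zariski closure of $\cG$ contains $\Sp_{2g}$. Every geometric endomorphism of $J$ commutes with this component, and so lies in $\Z$. The component is contained in the Mumford-Tate group over $\Q_2$ \cite{deligne:hodge}, which is therefore $\GSp_{2g}$. This proves (1).

From now on we work over $K$. Let $\mathcal L$ be the set of places above the $\ell_i$. Let $\Sigma_0$ be the set of places outside $\mathcal L$ which are infinite, divide $m$, or are of bad reduction for $J$. Then $\#\Sigma_0 = O(1)$.

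By Propositions \ref{prop:monodromy}(3) and \ref{prop:choice}(2), we may apply Proposition \ref{prop:twist} to $J$ and $P = (T/2)\xi_f$. We check that $\beta = O(1)$. Suppose that $a\otimes P \in \Sel_2(J)$. At a place outside $\Sigma_0\cup\mathcal L$, this class is unramified, so $a$ has even valuation. At $v \in \mathcal L$, the class is orthogonal to the Kummer image of $J(K_v)$, so $a$ has trivial quadratic Hilbert symbol with every element of $\partial(J(K_v))$. By Proposition \ref{prop:choice}(1), $a$ is a square in $K_v$. Thus $a$ has even valuation outside $\Sigma_0$, and there are $O(1)$ such square classes. We obtain a non-trivial $\chi$, which is a square at all places of $\mathcal L$, such that $J^\chi(K)$ has rank $O(1)$.

Let $A = A_f^\chi$, with $A_f$ as in Lemma \ref{lem:polarization}. It is principally polarized, isogenous to $J^\chi$, and contains the twist $\mu_m^\chi$ of $\mu_m$. Put $K' = K(\sqrt\chi)$, and consider the corestriction
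\[\cores \colon K'^*/K'^{*m} = H^1(K',\mu_m^\chi) \longrightarrow H^1(K,\mu_m^\chi).\]
Because of the twist, we have $\res(\cores(a)) = a/\bar a = a^2/\Nm(a)$, where $\bar a$ is the conjugate of $a$ over $K$.

Let $\mathcal E$ be the group of $a \in K'^*$ which are units away from $\mathcal L$, and whose norm to $K$ is a root of unity. All places of $\mathcal L$ split in $K'$, so by Dirichlet's unit theorem $\mathcal E$ has rank $t' \geq \#\mathcal L \geq t$. The group $K'^*/\mathcal E$ is torsion-free, so the image of $\mathcal E$ in $K'^*$ modulo roots of unity and $m$-th powers is $(\Z/m\Z)^{t'}$. On this image, $\res\circ\cores$ is squaring. Since $m = 2n$, the finite group $\cores(\mathcal E)$ has $(\Z/n\Z)^t$ as a quotient, and hence as a subgroup.

Let $\mathcal E_1 \subset \mathcal E$ be the subgroup of elements which are $m$-th powers at all places of $K'$ above $\Sigma_0$. The quotient $\mathcal E/\mathcal E_1$ has $O(1)$ generators, so $\cores(\mathcal E_1)$ contains $(\Z/n\Z)^{t - O(1)}$.

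For $a \in \mathcal E_1$, the image of $a$ in $H^1(K',B_f)$ is trivial at every place of $K'$. Above $\Sigma_0$, this is clear. Above $\mathcal L$, the completion is some $\Q_{\ell_i}$, and $\partial$ is surjective. At any other place, the class is unramified and $B_f$ has good reduction, so the class is trivial by \cite[Prop.\ I.3.8]{milne}. Hence $a$ maps to an element of $\Sha(A_{K'})$. Corestriction preserves local triviality, so $\cores(\mathcal E_1)$ maps into $\Sha(A)$.

Finally, the kernel of $H^1(K,\mu_m^\chi) \to H^1(K,A)$ is a quotient of $(A/\mu_m^\chi)(K)$. This group has the same rank as $J^\chi(K)$, and its torsion subgroup has at most $2g$ generators. So the kernel has $O(1)$ generators, and $\Sha(A)$ contains $(\Z/n\Z)^{t - O(1)}$. Taking $t$ large enough proves (2).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Apply Proposition \ref{prop:fractions} with $N = 4n^2$. Then $b = O(\log n\log\log n)$, so $g \geq c_0b^3$ if $c$ is large enough, and Theorem \ref{thm:fractions} applies. The variety $A$ is geometrically isogenous to $J$, so it also has endomorphism ring $\Z$ and Mumford-Tate group $\GSp_{2g}$.
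\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:fixedg}$]
Take $c' = \min(1, c^{-1/3})$. An odd prime $p$ in the stated range satisfies $\log p\log\log p \leq c'g^{1/3}$, so Theorem \ref{thm:main} applies with $n = p$. For $p = 2$, take $n = 4$.
\end{proof}

\end{document}
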